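\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Miller spaces and the converse of the Sullivan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the converse of the Sullivan conjecture is false. There is a non-contractible simply-connected complex of finite type which has no essential map to a finite-dimensional complex, receives no essential map from the classifying space of a finite group, and is stably a wedge of finite complexes. Moreover, the converse remains false if $B\Z/p$ is replaced by any countable Miller space, and there are continuum many examples with no essential maps between them.
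\end{abstract}

\maketitle

\section{Introduction}

Spaces are pointed and have the homotopy type of CW-complexes, and we write $\map_*(A,Y)\simeq *$ if the space of pointed maps is weakly contractible. In this case $Y$ is called \emph{$A$-null}. We say that $A$ \emph{kills} $X$ if every $A$-null space is $X$-null; see \cite{B,F} for the general theory. Following Strom \cite{S1}, a space $X$ is called a \emph{Miller space} if every nilpotent finite complex is $X$-null. The name comes from the solution of the Sullivan conjecture.

\begin{theorem}[Miller \cite{M}]
\label{Miller}
If $G$ is a finite group and $K$ is a finite-dimensional complex, then $\map_*(BG,K)\simeq *$.
\end{theorem}

Any space killed by $\bigvee_qB\Z/q$, where $q$ ranges over the primes, is thus a Miller space. Further examples of Miller spaces include connected Postnikov pieces with finite homotopy groups (Zabrodsky \cite{Z}) and connected infinite loop spaces with finite homotopy groups (McGibbon \cite{Mc}). These results are all deduced from the case of $B\Z/q$.

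The case of $B\Z/q$ in turn rests on the action of the Steenrod algebra, and Strom isolated a general criterion of this kind. We fix a prime $p$ throughout. By a \emph{$p$-torsion space} we mean a simply-connected space whose homotopy groups are finite $p$-groups, or equivalently, whose reduced integral homology groups are finite $p$-groups. Let $\mathcal{U}$ be the category of unstable modules over the mod $p$ Steenrod algebra.

\begin{theorem}[Strom {\cite[Theorem 1]{S2}}; see also \cite{S3}]
\label{Strom}
For a $p$-torsion space $X$, consider the following conditions:
\begin{enumerate}
\item $\Ext^s_{\mathcal{U}}(\Sigma^{2m+1}\F_p,\widetilde{H}^*(\Sigma^{s+t}X;\F_p))=0$ for all $s,t,m\ge0$;
\item $\map_*(X,S^{2m+1})\simeq *$ for all sufficiently large $m$;
\item $\map_*(X,K)\simeq *$ for every finite-dimensional complex $K$.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and {\rm(2)} is equivalent to {\rm(3)}.
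\end{theorem}

The Steenrod algebra does govern the other side of the Sullivan conjecture completely: by Lannes and Schwartz \cite{LS}, a $p$-torsion space is $B\Z/p$-null if and only if its mod $p$ cohomology is locally finite, that is, each class generates a finite submodule. These results leave open whether $B\Z/p$ and the Steenrod algebra account for all Miller spaces. One has to restrict the fundamental group here, since acyclic complexes give Miller spaces for a different reason \cite{S1}. So the converse of the Sullivan conjecture takes the following form.

\begin{problem}
\label{converse}
Let $X$ be a $p$-torsion Miller space. Is $X$ killed by $B\Z/p$? Does $X$ satisfy condition (1) of Theorem \ref{Strom}? If $X$ is not contractible, must its mod $p$ cohomology at least fail to be locally finite?
\end{problem}

In this paper we answer all three questions in the negative. The failure is not particular to ordinary cohomology, because our example cannot be told apart from a wedge of finite complexes by any stable invariant.

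\begin{theorem}
\label{main 1}
There is a non-contractible $p$-torsion space $X$ such that
\begin{enumerate}
\item $\map_*(X,K)\simeq *$ for every finite-dimensional complex $K$;
\item $\Sigma^\infty X\simeq\Sigma^\infty W$, where $W$ is a wedge of finite complexes and is of finite type;
\item $\map_*(BG,X)\simeq *$ for every finite group $G$.
\end{enumerate}
\end{theorem}

One might hope to repair the converse by adding the new example to $B\Z/p$. The next theorem shows that countably many additions never suffice. Let $\mathfrak{d}$ denote the dominating number, that is, the least number of compact sets needed to cover $\N^\N$, where $\N=\{0,1,2,\ldots\}$. One has $\aleph_1\le\mathfrak{d}\le2^{\aleph_0}$.

\begin{theorem}
\label{main 2}
Let $A$ be a Miller space with fewer than $\mathfrak{d}$ cells, for instance a countable one. Then there is a non-contractible $p$-torsion space $X$ satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{main 1} such that $\Sigma^jX$ is $A$-null for every $j\ge0$. In particular, $A$ does not kill $X$.
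\end{theorem}

In fact, there are as many independent Miller spaces of finite type as there can be.

\begin{theorem}
\label{main 3}
Let $A$ be a countable Miller space. There is a family $\{X_c\}_{c\in C}$ of spaces as in Theorem \ref{main 2}, indexed by a set $C$ of cardinality $2^{\aleph_0}$, such that
$$\map_*(\Sigma^iX_c,\Sigma^jX_d)\simeq *$$
for all $i,j\ge0$ and all $c\ne d$.
\end{theorem}

We also show that, up to finite summands, being a Miller space puts no restriction on the stable homotopy type.

\begin{proposition}
\label{main 4}
For every $p$-torsion space $Y$ there is a $p$-torsion Miller space $X$ with $\Sigma^\infty X\simeq\Sigma^\infty(Y\vee W)$, where $W$ is a wedge of finite complexes and is of finite type.
\end{proposition}

Our spaces are built by attaching cones on finite complexes along stably trivial maps. Each cone prevents finitely many maps to finite complexes from extending. Since the cones can be placed in arbitrarily high dimensions, the resulting space can be made to look like a finite complex over long ranges, and an inverse limit of finite sets then shows that it is $A$-null. To find the attaching maps, we keep a given map essential while improving its domain, by combining Miller's theorem with Zabrodsky's lemma and passing to a finite subcomplex. This device comes from dimension theory, where Dydak and Walsh \cite{DW} and Levin \cite{L} used it to construct inverse sequences of polyhedra. Its best known form in homotopy theory is Neisendorfer's theorem on connective covers \cite{N}.

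Section 2 gives consequences of the main theorems. Section 3 constructs the attaching maps from the fiber of the stabilization map. The main results are proved in Section 4, and Section 5 lists some questions that we have not been able to settle.

\section{Examples}

We begin by explaining how Theorem \ref{main 1} settles Problem \ref{converse}.

\begin{example}
\label{example 1}
Let $X$ and $W$ be as in Theorem \ref{main 1}. Then $X$ is a Miller space which is $B\Z/p$-null. It is not $X$-null, since its identity map is essential, and so it is not killed by $B\Z/p$.

By (2), $\widetilde{H}^*(X;\F_p)$ is a non-zero direct sum of finite modules over the Steenrod algebra, hence is locally finite. A top class of a non-zero summand is annihilated by all operations of positive degree. If it has degree $d$ and $d+t=2m+1$, then
$$\Hom_{\mathcal{U}}(\Sigma^{2m+1}\F_p,\widetilde{H}^*(\Sigma^tX;\F_p))\ne0.$$
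Thus condition (1) of Theorem \ref{Strom} fails already for $s=0$. Note also that $\Sigma X$ and $\Sigma W$ have isomorphic mod $p$ cohomology as unstable algebras. The former is a Miller space, whereas the latter retracts onto a non-contractible simply-connected finite complex.
\end{example}

The next proposition shows that the theorem of Lannes and Schwartz is not a formal consequence of Theorem \ref{Miller}.

\begin{proposition}
\label{example 2}
There is a $p$-torsion space with locally finite mod $p$ cohomology which cannot be obtained from finite-dimensional complexes by iterating pointed homotopy limits and extensions by fibrations.
\end{proposition}

\begin{proof}
Let $X$ be as in Theorem \ref{main 1}. The class of $X$-null spaces contains all finite-dimensional complexes and is closed under these operations, but it does not contain $X$.
\end{proof}

By McGibbon's theorem \cite{Mc}, a $p$-torsion infinite loop space which is $B\Z/p$-null is contractible. So Problem \ref{converse} has no $B\Z/p$-null counterexample among infinite loop spaces. There are such counterexamples with any finite number of deloopings.

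\begin{proposition}
\label{example 3}
Let $A$ be a countable Miller space. For each $n\ge1$ there is a non-contractible $p$-torsion $n$-fold loop space which is an $A$-null Miller space.
\end{proposition}

\begin{proof}
Take $X$ as in Theorem \ref{main 2} and put $L=\Omega^n\Sigma^nX$. This is a non-contractible $p$-torsion space, and it is $A$-null because $\Sigma^nX$ is. Let $P_X$ denote the nullification with respect to $X$. By the formula $P_X\Omega\simeq\Omega P_{\Sigma X}$ of Bousfield and Dror Farjoun (\cite[Theorem 3.1]{B}, \cite[3.A.1]{F}), we have $P_XL\simeq\Omega^nP_{\Sigma^nX}\Sigma^nX\simeq *$. Thus $X$ kills $L$, and $L$ is a Miller space.
\end{proof}

\begin{remark}
Bousfield \cite{B} showed that the nullity classes of finite $p$-torsion complexes are, up to suspension, linearly ordered by chromatic type. Theorem \ref{main 3} shows that nothing of this kind holds for complexes of finite type: for $c\ne d$, no suspension of $X_c$ kills any suspension of $X_d$. Without any finiteness condition, the nullity classes of spaces form a proper class by Stanley \cite{St}.
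\end{remark}

\section{The fiber of the stabilization map}

We call a map of pointed sets \emph{trivial} if its image is the base point. We first record two elementary facts on $p$-torsion spaces.

\begin{lemma}
\label{finite}
If $Z$ is a finite $p$-torsion complex and $K$ is a simply-connected finite complex, then $[\Sigma^tZ,K]$ is a finite set for every $t\ge0$.
\end{lemma}

\begin{proof}
The groups $\pi_i(K)$ are finitely generated, so the groups $H^i(\Sigma^tZ;\pi_i(K))$ are finite for $i\ge2$, and almost all of them vanish. Induction on the Postnikov tower of $K$ gives the result.
\end{proof}

\begin{lemma}
\label{filtration}
An $m$-connected $p$-torsion space $E$ is homotopy equivalent to a CW-complex of finite type which has a single $0$-cell, has no cells in dimensions $1,\ldots,m$, and is the union of finite $p$-torsion subcomplexes $E_1\subset E_2\subset\cdots$.
\end{lemma}

\begin{proof}
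Take the minimal cell structure of \cite[Proposition 4C.1]{H}. It has a generator $k$-cell and a relator $(k+1)$-cell for each summand in a cyclic decomposition of $\widetilde{H}_k(E;\Z)$. Let $E_k$ be the union of the $k$-skeleton and the relator $(k+1)$-cells. Then $E_k$ is simply-connected, and its homology agrees with that of $E$ in dimensions $\le k$ and vanishes above.
\end{proof}

We will use the following two known results. The first is due to Zabrodsky; see \cite[\S9]{M} and \cite[Proposition 3.4]{D}.

\begin{lemma}
\label{Zabrodsky}
Let $G\to E\to B$ be a fibration of connected spaces. If $K$ is a connected $G$-null space, then $\map_*(B,K)\to\map_*(E,K)$ is a weak equivalence.
\end{lemma}

\begin{lemma}[McGibbon \cite{Mc}]
\label{McGibbon}
Let $G$ be a connected infinite loop space whose homotopy groups are finite $p$-groups. Then every simply-connected finite complex $K$ is $G$-null.
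\end{lemma}

\begin{proof}
McGibbon proves that a connected infinite loop space with torsion fundamental group becomes contractible after $B\Z/p$-nullification followed by $p$-completion. The space $K^\wedge_p$ is $p$-complete and $B\Z/p$-null \cite{M}, so $\map_*(G,K^\wedge_p)\simeq *$. Since $\widetilde{H}_*(G;\Z[1/p])=0$, the map $\map_*(G,K)\to\map_*(G,K^\wedge_p)$ is a weak equivalence by \cite[Theorem 1.5]{M}.
\end{proof}

For a space $F$, let $\Phi F$ be the homotopy fiber of the stabilization map $F\to QF=\Omega^\infty\Sigma^\infty F$, and let $\pi\colon\Phi F\to F$ be the projection.

\begin{proposition}
\label{fiber}
Let $F$ be a $c$-connected $p$-torsion space, where $c\ge1$. Then:
\begin{enumerate}
\item $\Phi F$ is a $2c$-connected $p$-torsion space;
\item $\Sigma^\infty\pi$ is null-homotopic;
\item $\pi^*\colon\map_*(F,K)\to\map_*(\Phi F,K)$ is a weak equivalence for every simply-connected finite complex $K$.
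\end{enumerate}
\end{proposition}

\begin{proof}
The homotopy groups of $F$ and $QF$ are finite $p$-groups, hence so are those of $\Phi F$. By the Freudenthal theorem, $\pi_i(F)\to\pi_i(QF)$ is bijective for $i\le2c$ and surjective for $i=2c+1$. This proves (1). The map $\Sigma^\infty\pi$ is adjoint to the null-homotopic composite $\Phi F\to F\to QF$, which proves (2). The homotopy fiber of $\pi$ is $\Omega QF$, a connected infinite loop space whose homotopy groups are finite $p$-groups. So (3) follows from Lemmas \ref{Zabrodsky} and \ref{McGibbon}.
\end{proof}

There are only countably many homotopy types of simply-connected finite complexes. We fix a list $K_0,K_1,K_2,\ldots$ of representatives. The following proposition is the inductive step in all our constructions.

\begin{proposition}
\label{cone}
Let $F$ be a finite $p$-torsion complex, and let $m\ge2$ and $n\ge0$. Then there are a finite $p$-torsion complex $Z$ and a cellular map $\varphi\colon Z\to F$ such that
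\begin{enumerate}
\item all cells of $Z$ other than the base point have dimension $>m$;
\item $\Sigma^\infty\varphi$ is null-homotopic;
\item the reduced mapping cone $F'=F\cup_\varphi CZ$ is a finite $p$-torsion complex, and the restriction map
$$[\Sigma^tF',K_i]\to[\Sigma^tF,K_i]$$
is trivial for all $t,i\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r\ge1$ with $2^r\ge m$. Put $E=\Phi^rF$, and let $\psi\colon E\to F$ be the composite of the projections. By Proposition \ref{fiber}, $E$ is an $m$-connected $p$-torsion space, $\Sigma^\infty\psi$ is null-homotopic, and
$$(\Sigma^t\psi)^*\colon[\Sigma^tF,K_i]\to[\Sigma^tE,K_i]$$
is bijective for all $t$ and $i$. Write $E=\bigcup_kE_k$ as in Lemma \ref{filtration}.

Let $f\colon\Sigma^tF\to K_i$ be essential. Then $f\circ\Sigma^t\psi$ is essential. Consider the Milnor exact sequence
$$*\to{\varprojlim_k}^1\,[\Sigma^{t+1}E_k,K_i]\to[\Sigma^tE,K_i]\to\varprojlim_k\,[\Sigma^tE_k,K_i]\to*.$$
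By Lemma \ref{finite}, the first term is the $\varprojlim^1$ of a tower of finite groups, and so it is trivial. Hence $f\circ\Sigma^t\psi$ is essential on $\Sigma^tE_k$ for all sufficiently large $k$.

By Lemma \ref{finite} again, there are only finitely many homotopy classes of such maps $f$ with $t,i\le n$. So a single $k$ works for all of them. Let $Z=E_k$, and let $\varphi$ be a cellular approximation of $\psi\vert_Z$. Then (1) and (2) hold. The complex $F'$ is simply-connected, and its reduced homology groups are finite $p$-groups by the exact sequence of a cofibration. Finally, suppose that $t,i\le n$ and $f\colon\Sigma^tF\to K_i$ extends over $\Sigma^tF'$. Then $f\circ\Sigma^t\varphi$ is null-homotopic, so $f$ is null-homotopic by the choice of $k$. This proves (3).
\end{proof}

\section{Proofs}

We first describe what repeated use of Proposition \ref{cone} achieves.

\begin{lemma}
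\label{union}
Let $X$ be a CW-complex of finite type which is the union of finite $p$-torsion subcomplexes $F_0\subset F_1\subset\cdots$. Suppose that $[\Sigma^tF_{n+1},K_i]\to[\Sigma^tF_n,K_i]$ is trivial whenever $t,i\le n$. Then $X$ is a $p$-torsion space, and $\map_*(X,K)\simeq *$ for every finite-dimensional complex $K$.
\end{lemma}

\begin{proof}
The space $X$ is simply-connected, and its reduced homology groups are finitely generated and are colimits of $p$-groups. So $X$ is a $p$-torsion space. For fixed $t$ and $i$, almost all maps in the towers $\{[\Sigma^tF_n,K_i]\}_n$ and $\{[\Sigma^{t+1}F_n,K_i]\}_n$ are trivial. By the Milnor exact sequence, $[\Sigma^tX,K_i]=*$. Thus every simply-connected finite complex is $X$-null, and Theorem \ref{Strom} extends this to all finite-dimensional complexes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main 4}]
Write $Y=\bigcup_kY_k$ as in Lemma \ref{filtration}. We construct finite $p$-torsion complexes $F_n$ containing $Y_{n+1}$, starting from $F_0=Y_1$. Given $F_n$, apply Proposition \ref{cone} to $F_n$, with $m=n+2$ and the given $n$, to get $\varphi_n\colon Z_n\to F_n$. Put
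$$F_{n+1}=(F_n\cup_{\varphi_n}CZ_n)\cup_{Y_{n+1}}Y_{n+2}.$$
This is a finite $p$-torsion complex by the van Kampen theorem and the Mayer--Vietoris sequence. The union $X=\bigcup_nF_n$ is of finite type, so it is a $p$-torsion Miller space by Lemma \ref{union}.

The space $X$ is obtained from $Y$ by attaching the cones $CZ_0,CZ_1,\ldots$ in turn along stably trivial maps. Hence each of the collapse maps $Y\cup F_{n+1}\to\Sigma Z_n$ has a stable section. Together with the inclusion of $Y$, these sections give a map
$$\Sigma^\infty\Bigl(Y\vee\bigvee_n\Sigma Z_n\Bigr)\to\Sigma^\infty X.$$
It is an isomorphism in homology, and therefore an equivalence.
\end{proof}

For the main theorems we keep track of all possible choices of dimensions. For a finite sequence $\sigma=(a_1,\ldots,a_n)$ in $\N$, put
$$\|\sigma\|=n+a_1+\cdots+a_n,$$
and let $\sigma a$ denote $(a_1,\ldots,a_n,a)$. We define finite $p$-torsion complexes $F_\sigma$ by induction on the length of $\sigma$. For the empty sequence, let $F_\emptyset=S^2\cup_pe^3$. If $\sigma$ has length $n$ and $a\in\N$, we apply Proposition \ref{cone} to $F_\sigma$, with $m=\|\sigma a\|+1$ and this $n$, and put
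$$F_{\sigma a}=F_\sigma\cup CZ_{\sigma a},$$
where $Z_{\sigma a}$ is the complex so obtained. By construction,
\begin{equation}
\label{restriction}
[\Sigma^tF_{\sigma a},K_i]\to[\Sigma^tF_\sigma,K_i]\quad\text{is trivial for }t,i\le n.
\end{equation}
For $x=(x_1,x_2,\ldots)\in\N^\N$, let $x|n=(x_1,\ldots,x_n)$ and
$$X_x=\bigcup_nF_{x|n}.$$

\begin{proposition}
\label{family}
For every $x\in\N^\N$, the space $X_x$ is a non-contractible $p$-torsion space satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{main 1}. Moreover, for every $n\ge0$, all cells of $X_x$ outside $F_{x|n}$ have dimension $>x_{n+1}$.
\end{proposition}

\begin{proof}
The cells outside $F_{x|n}$ come from the cones on $Z_{x|l}$ for $l\ge n+1$. They have dimension $>\|x|l\|\ge n+1+x_{n+1}$. This proves the last statement and shows that $X_x$ is of finite type. By \eqref{restriction} and Lemma \ref{union}, $X_x$ is a $p$-torsion space satisfying (1). As in the proof of Proposition \ref{main 4},
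$$\Sigma^\infty X_x\simeq\Sigma^\infty\Bigl(F_\emptyset\vee\bigvee_{n\ge1}\Sigma Z_{x|n}\Bigr).$$
This gives (2), and shows that $X_x$ is not contractible.
\end{proof}

We now turn to maps into $X_x$. Since the domain need not be of finite type, we use finite subcomplexes, always containing the base point, in place of skeleta. We recall the following result of Sullivan \cite[Chapter 3]{Su}.

\begin{lemma}
\label{Sullivan}
Let $Y$ be a simply-connected space with finite homotopy groups, and let $B$ be any CW-complex. Then $[B',Y]$ is finite for every finite subcomplex $B'\subset B$, and the natural map
$$[B,Y]\to\varprojlim_{B'}\,[B',Y]$$
is bijective, where $B'$ ranges over the finite subcomplexes of $B$.
\end{lemma}

The next lemma says that the vanishing of maps out of a Miller space is always witnessed by a finite subcomplex.

\begin{lemma}
\label{witness}
Let $A$ be a Miller space, $K$ a finite $p$-torsion complex, and $t\ge0$. For every finite subcomplex $A'\subset A$ there is a finite subcomplex $A''\supset A'$ such that $[\Sigma^tA'',K]\to[\Sigma^tA',K]$ is trivial.
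\end{lemma}

\begin{proof}
For a finite subcomplex $A''\supset A'$, let $S(A'')\subset[\Sigma^tA'',K]$ be the set of classes which are essential on $\Sigma^tA'$. These sets are finite, and they form an inverse system over a directed set. If none of them is empty, then their inverse limit is not empty. By Lemma \ref{Sullivan}, an element of the limit gives an essential map $\Sigma^tA\to K$. This is impossible, since $K$ is $A$-null.
\end{proof}

\begin{proposition}
\label{compact}
Let $A$ be a Miller space with $\kappa$ cells. There is a family of at most $\max(\kappa,\aleph_0)$ compact subsets of $\N^\N$ such that, for every $x$ outside their union and every $j\ge0$, the space $\Sigma^jX_x$ is $A$-null.
\end{proposition}

\begin{proof}
Let $\rho=(j,t,A')$, where $j,t\ge0$ and $A'$ is a finite subcomplex of $A$. There are at most $\max(\kappa,\aleph_0)$ such triples. For each finite sequence $\sigma$, Lemma \ref{witness} provides a finite subcomplex $A_{\rho,\sigma}\supset A'$ such that
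\begin{equation}
\label{witness restriction}
[\Sigma^tA_{\rho,\sigma},\Sigma^jF_\sigma]\to[\Sigma^tA',\Sigma^jF_\sigma]
\end{equation}
is trivial. Put $d_\rho(\sigma)=t+\dim A_{\rho,\sigma}$ and
$$T_\rho=\{x\in\N^\N\mid x_{n+1}\le d_\rho(x|n)\text{ for all }n\ge0\}.$$
This is the set of branches of a finitely branching tree, so it is compact.

Suppose that $x$ lies in none of the sets $T_\rho$, and let $f\colon\Sigma^tA\to\Sigma^jX_x$ be any map. Let $A'$ be a finite subcomplex of $A$, and put $\rho=(j,t,A')$. Since $x\notin T_\rho$, there is $n$ with $x_{n+1}>d_\rho(\sigma)$, where $\sigma=x|n$. By Proposition \ref{family}, all cells of $\Sigma^jX_x$ outside $\Sigma^jF_\sigma$ have dimension greater than that of $\Sigma^tA_{\rho,\sigma}$. So the restriction of $f$ to $\Sigma^tA_{\rho,\sigma}$ is homotopic to a map into $\Sigma^jF_\sigma$. Since \eqref{witness restriction} is trivial, $f$ is null-homotopic on $\Sigma^tA'$.

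Thus $f$ is null-homotopic on every finite subcomplex of $\Sigma^tA$. As $\Sigma^jX_x$ is a $p$-torsion space, $f$ is null-homotopic by Lemma \ref{Sullivan}. Since $t$ is arbitrary, $\Sigma^jX_x$ is $A$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Since $\max(\kappa,\aleph_0)<\mathfrak{d}$, the compact sets of Proposition \ref{compact} do not cover $\N^\N$. Choose $x$ outside their union. By Propositions \ref{family} and \ref{compact}, $X=X_x$ has the required properties. It is $A$-null but not $X$-null, so it is not killed by $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $A=\bigvee_GBG$, where $G$ ranges over the isomorphism classes of finite groups. This is a countable complex, and it is a Miller space by Theorem \ref{Miller}. Apply Theorem \ref{main 2} to $A$.
\end{proof}

To prove Theorem \ref{main 3}, we compare two members of the family.

\begin{proposition}
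\label{pairs}
The set of pairs $(x,y)\in\N^\N\times\N^\N$ such that $\Sigma^jX_y$ is $X_x$-null for all $j\ge0$ is comeager.
\end{proposition}

\begin{proof}
For $j,t,k\ge0$, let $U(j,t,k)$ be the set of pairs $(x,y)$ for which there are $n\ge\max(t,k)$, $i\le n$ and $m\ge0$ such that
\begin{equation}
\label{interlace}
\Sigma^jF_{y|m}\simeq K_i\qquad\text{and}\qquad y_{m+1}>t+\dim F_{x|(n+1)}.
\end{equation}
For given $n,i,m$, this condition involves only finitely many coordinates of $x$ and $y$. So $U(j,t,k)$ is open.

To see that it is dense, let $\sigma$ and $\tau$ be finite sequences, and let $m$ be the length of $\tau$. Choose $i$ with $\Sigma^jF_\tau\simeq K_i$, and choose $n$ at least as large as $t$, $k$, $i$ and the length of $\sigma$. Let $x$ be any extension of $\sigma$, and then let $y$ be an extension of $\tau$ with $y_{m+1}>t+\dim F_{x|(n+1)}$. Then $(x,y)\in U(j,t,k)$.

Suppose that $(x,y)$ lies in every $U(j,t,k)$, and let $f\colon\Sigma^tX_x\to\Sigma^jX_y$ be any map. Given $k$, take $n,i,m$ as in \eqref{interlace}. By Proposition \ref{family}, the restriction of $f$ to $\Sigma^tF_{x|(n+1)}$ is homotopic to a map into $\Sigma^jF_{y|m}\simeq K_i$. By \eqref{restriction}, $f$ is null-homotopic on $\Sigma^tF_{x|n}$, hence on $\Sigma^tF_{x|k}$. Since $k$ is arbitrary, $f$ is null-homotopic by Lemma \ref{Sullivan}. Thus $\Sigma^jX_y$ is $X_x$-null for all $j$.
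\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
Let $R$ be the set of pairs $(x,y)$ such that, for all $j\ge0$, the space $\Sigma^jX_x$ is $A$-null and the space $\Sigma^jX_y$ is $X_x$-null. Compact subsets of $\N^\N$ are nowhere dense and $A$ is countable, so $R$ is comeager by Propositions \ref{compact} and \ref{pairs}.

We apply Mycielski's theorem \cite[Theorem 19.1]{K}: if $P$ is a non-empty perfect Polish space and $R\subset P\times P$ is comeager, then there is a Cantor set $C\subset P$ such that $(c,d)\in R$ for all distinct $c,d\in C$. For $P=\N^\N$, this gives a family $\{X_c\}_{c\in C}$ of spaces as in Theorem \ref{main 2}. For $c\ne d$ we have
$$\map_*(\Sigma^iX_c,\Sigma^jX_d)\simeq\Omega^i\map_*(X_c,\Sigma^jX_d)\simeq *,$$
as required.
\end{proof}

\section{Further problems}

There are $2^{\aleph_0}$ homotopy types of $p$-torsion Miller spaces, and their wedge is a Miller space with $2^{\aleph_0}$ cells which kills all of them. By Theorem \ref{main 2}, any Miller space with this property has at least $\mathfrak{d}$ cells. So the least possible number of cells is $2^{\aleph_0}$ whenever $\mathfrak{d}=2^{\aleph_0}$, for example under the continuum hypothesis. We do not know its value in general.

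\begin{problem}
Determine the least number of cells of a Miller space which kills every $p$-torsion Miller space.
\end{problem}

The cohomology of $X_x$ is a direct sum of finite modules over the Steenrod algebra, but Proposition \ref{cone} gives no control over the individual summands.

\begin{problem}
Is there a non-contractible $p$-torsion Miller space which is stably a wedge of Moore spaces? Is there one on whose mod $p$ cohomology all Steenrod operations of positive degree vanish?
\end{problem}

Our examples have infinitely many independent attaching maps, chosen one after another. It would be interesting to know whether the same phenomenon occurs for spaces arising from a finite complex, such as iterated loop spaces, which also tend to split stably into finite complexes.

\begin{problem}
Is there a finite complex $K$ and an integer $n\ge1$ such that $\Omega^nK$ is a non-contractible $p$-torsion Miller space?
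\end{problem}

Such a space would be $B\Z/p$-null by Theorem \ref{Miller}, and so would give another counterexample to Problem \ref{converse}.

\end{document}
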